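\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{{\bf e}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}

\title[Inseparable extensions and derivations]{Essential dimension of
inseparable field extensions via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 12F05, 12F15, 12F20, 13N15}
\keywords{inseparable field extension, essential dimension, derivation}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$. Reichstein and Shukla
determined the largest essential dimension $\tau(n,\e)$ over $k$ of a
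field extension with separable degree $n$ and inseparable type $\e$.
Their argument passes through torsors under a non-smooth group scheme and
an inequality of Tossici and Vistoli. We give a short proof of their
formula, and of its version for essential dimension at $p$, using only
basic field theory. Every extension of type $(n,\e)$ is defined by a
system of equations in which all monomials are $p$th powers. Counting the
coefficients of this system gives the upper bound, and differentiating
them gives the lower bound.
\end{abstract}

\maketitle

\section{Introduction}

We work over a fixed base field $k$, which every field in this paper
contains. Algebras are commutative and associative, with $1$. A
finite-dimensional algebra $A$ over a field $K$ \emph{descends} to an
intermediate field $k\subset K_0\subset K$ if there is a $K_0$-algebra
$A_0$ with $A\simeq A_0\otimes_{K_0}K$ as $K$-algebras. The
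\emph{essential dimension} of $A$ and its \emph{essential dimension at a
prime $p$} are
\begin{align*}
\ed(A/K)&=\min\{\trdeg(K_0/k)\mid A\text{ descends to }K_0\},\\
\ed_p(A/K)&=\min\{\ed(A\otimes_KK'/K')\mid
   [K':K]\text{ is finite and prime to }p\}.
\end{align*}
Taking $K'=K$ shows that $\ed_p(A/K)\leqslant\ed(A/K)$.

Buhler and Reichstein~\cite{BR} studied the maximum $\tau(n)$ of
$\ed(L/K)$ over separable field extensions of degree $n$. In
characteristic $0$ they obtained the estimates
$\lfloor n/2\rfloor\leqslant\tau(n)\leqslant n-3$ for $n\geqslant5$.
See Duncan~\cite{Du} for an improvement, and Edens and
Reichstein~\cite{ER} for prime characteristic.

From now on $k$ has characteristic $p>0$. A finite inseparable extension
$L/K$ has a \emph{type} $(n,\e)$, where $n$ is its separable degree and
the sequence $\e=(e_1,\dots,e_r)$ describes its purely inseparable part.
We recall the definition in Section~\ref{sect.type}. Put
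\begin{align*}
\tau(n,\e)&=\max\{\ed(L/K)\mid L/K\text{ is a field extension of type }(n,\e)\},\\
\tau_p(n,\e)&=\max\{\ed_p(L/K)\mid L/K\text{ is a field extension of type }(n,\e)\}.
\end{align*}
Reichstein and Shukla computed both numbers
\cite[Theorems 1.2 and 7.1]{RS}. Our purpose is to give an elementary
proof of their result.

\begin{theorem}[Reichstein--Shukla]\label{thm.main}
Let $k$ be any field of characteristic $p>0$. Let $n,r\geqslant1$, let
$\e=(e_1,\dots,e_r)$ be a sequence of integers with
$e_1\geqslant\dots\geqslant e_r\geqslant1$, and write
$s_i=e_1+\dots+e_i$. Then
\[ \tau_p(n,\e)=\tau(n,\e)=n\sum_{i=1}^r p^{s_i-ie_i}\,. \]
\end{theorem}

The proof in~\cite{RS} realizes extensions of type $(n,\e)$ as twisted
forms of a product of truncated polynomial algebras. Versal torsors and
the no-name lemma then identify $\tau_p(n,\e)$ with $\ed_p(G)$, where $G$
is the automorphism group scheme of that product. The lower bound comes
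from the inequality $\ed_p(G)\geqslant\dim\Lie(G)-\dim G$ of Tossici and
Vistoli~\cite{TV}, whose right side is evaluated by means of Weil
restrictions.

Here no groups or torsors appear. We present each extension $L/K$ of type
$(n,\e)$ by $r$ equations with $N=n\sum_i p^{s_i-ie_i}$ coefficients in
$K$, so that $\ed(L/K)\leqslant N$. Every monomial in these equations is
a $p$th power. It follows that a derivation of $K$ which extends to $L$
must kill all $N$ coefficients. But if $L$ descends to $K_0$, then every
derivation of $K$ over $K_0$ does extend to $L$. When $K$ is generated
over $k$ by the coefficients, this forces $K$ to be algebraic over $K_0$.
Taking the coefficients to be independent variables gives the lower bound.

We add some comments on the sources of this argument.

\smallskip
(1) The equations are a variant of the structure equations of
Pickert~\cite{Pi}; see also Rasala~\cite[Theorem 1]{Ra}. We prove what we
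need about them. Counting their coefficients to get the upper bound is the
idea of~\cite[Section 5]{RS}. There the equations are written over the
separable closure of $K$ in $L$, and a Galois closure is used to come down
to $K$. We write them over $K$ from the start, which removes that step.

\smallskip
(2) An algebra with generic structure equations is outlined
in~\cite[Section 8]{RS}, as another route to the \emph{upper} bound by way
of versality. We use such an algebra for the \emph{lower} bound and do not
need it to be versal. This direct proof of the lower bound is our main
contribution. We know of no earlier proof other than the one in~\cite{RS}.

\smallskip
(3) That derivations over a field of definition lift is a standard
principle, familiar from the Kodaira--Spencer map; see, e.g., \cite{Bu}.
Degrees of imperfection and differentials have been used before to bound
essential dimension from below, for instance in~\cite{TV}, \cite{Mc},
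\cite{CM} and, for $n=1$ and $e_1=\dots=e_r$, in~\cite[Section 9]{RS}.

\smallskip
Section~\ref{sect.type} contains the definition of type, the equations,
and the two textbook facts that we quote. The upper bound is proved in
Section~\ref{sect.upper}. We construct the generic extension in
Section~\ref{sect.generic} and compute its essential dimension in
Section~\ref{sect.lower}.

\section{Types and structure equations}
\label{sect.type}

Fix $n$ and $\e$ as in Theorem~\ref{thm.main}, and set $q_i=p^{e_i}$. For
a field $L$ and a power $q$ of $p$, we write $L^q$ for the subfield of
$q$th powers.

Let $L/K$ be a finite field extension and $S$ be the separable closure of
$K$ in $L$. Then $L/K$ is \emph{of type $(n,\e)$} if $[S:K]=n$ and
$L=S(x_1,\dots,x_r)$, where the fields $L_0=S$ and
$L_i=S(x_1,\dots,x_i)$ satisfy
\begin{equation}\label{e.type}
[L_i:L_{i-1}]=q_i\quad\text{and}\quad L^{q_i}\subset L_{i-1}
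\qquad\text{for } i=1,\dots,r.
\end{equation}
In other words, $x_i$ has exponent $e_i$ over $L_{i-1}$, and no element of
$L$ has a larger exponent over $L_{i-1}$. One calls $x_1,\dots,x_r$ a
\emph{normal generating sequence}; see~\cite{Pi}, \cite{Ra}
or~\cite[Section 4]{RS}.

To treat the separable and inseparable parts together, we put
\[ m_1=nq_1\qquad\text{and}\qquad m_i=q_i\quad\text{for } i\geqslant2, \]
and define sets of multi-indices $d=(d_1,\dots,d_r)$ by
\begin{align*}
B&=\{d\in\mathbb Z^r\mid 0\leqslant d_j<m_j\text{ for all }j\},\\
B_i&=\{d\in B\mid q_i\text{ divides }d_j\text{ for all }j\}.
\end{align*}
If $j\leqslant i$, then $q_i$ divides $m_j$. If $j>i$, then
$m_j\leqslant q_i$, so $d_j=0$ for every $d\in B_i$. Hence
\begin{equation}\label{e.count}
|B_i|=\frac{m_1\cdots m_i}{q_i^{\,i}}=np^{s_i-ie_i}.
\end{equation}
Thus the number in Theorem~\ref{thm.main} is $N=|B_1|+\dots+|B_r|$.

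Let $R$ be a commutative $k$-algebra, and let $a=(a_{i,d})$ be a family of
$N$ elements of $R$, indexed by $1\leqslant i\leqslant r$ and $d\in B_i$.
We denote by $A_R(a)$ the $R$-algebra with generators $x_1,\dots,x_r$ and
relations
\begin{equation}\label{e.structure}
x_i^{m_i}=\sum_{d\in B_i}a_{i,d}\,x^d\qquad(i=1,\dots,r),
\end{equation}
where $x^d=x_1^{d_1}\cdots x_r^{d_r}$. This construction commutes with
extension of scalars. The $i$th relation involves only $x_1,\dots,x_i$ and
is monic of degree $m_i$ in $x_i$. Adjoining the generators one at a time,
we see that
\begin{equation}\label{e.basis}
\text{the monomials $x^d$, $d\in B$, form an $R$-basis of $A_R(a)$.}
\end{equation}

\begin{example}
For $n=2$ and $\e=(1)$ there is one relation, $x_1^{2p}=a_0+a_1x_1^p$,
and $N=2$. For $n=1$ and $\e=(2,1)$ the relations have the form
\[ x_1^{p^2}=a,\qquad x_2^p=b_0+b_1x_1^p+\dots+b_{p-1}x_1^{(p-1)p}, \]
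and $N=1+p$.
\end{example}

We will quote the following two facts.

\smallskip
(F1) \emph{If $y$ is algebraic over $K$ and $S/K$ is finite and separable,
then $S(y)$ is generated over $K$ by one element.} This is the primitive
element theorem in its classical form, which allows one of the generators
to be inseparable~\cite[\S6.10]{vdW}.

\smallskip
(F2) \emph{A finitely generated field extension $F/F_0$ is separable
algebraic if and only if the only derivation $F\to F$ vanishing on $F_0$
is zero}~\cite[Proposition VIII.5.2]{La}.

\section{The upper bound}
\label{sect.upper}

\begin{proposition}\label{prop.upper}
Every field extension $L/K$ of type $(n,\e)$ is isomorphic to $A_K(a)$ for
some family $a$ in $K$. In particular, $\ed(L/K)\leqslant N$.
\end{proposition}

\begin{proof}
Choose $x_1,\dots,x_r$ as in~\eqref{e.type}. By (F1) we may replace $x_1$
by a generator of $L_1$ over $K$; this changes none of the fields $L_i$.
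Now $x_1$ has degree $m_1$ over $K$, and $x_i$ has degree $m_i$ over
$K(x_1,\dots,x_{i-1})$ for $i\geqslant2$. So the monomials $x^d$,
$d\in B$, form a $K$-basis of $L$.

Fix $i$, write $q=q_i$, and consider the tower of composite fields
\[ SL^q=L_0L^q\subset L_1L^q\subset\dots\subset L_iL^q=L_i\,. \]
We claim that each step has degree $q$. The $j$th step adjoins $x_j$, and
$x_j^q\in L^q$, so it is enough to check that
$x_j^{q/p}\notin L_{j-1}L^q$. Otherwise, raising to the power $q_j/q$
would give
\[ x_j^{q_j/p}\in L_{j-1}L^{q_j}=L_{j-1}, \]
contradicting $[L_j:L_{j-1}]=q_j$. This proves the claim.
By~\eqref{e.count},
\[ [SL^q:K]=[L_i:K]/q^i=|B_i|. \]

The monomials $x^d$, $d\in B_i$, lie in $L^q$ and are linearly independent
over $K$. Hence they form a $K$-basis of $SL^q$. Since $q$ divides $m_i$,
the element $x_i^{m_i}$ also lies in $L^q$. Expanding it in this basis
gives the $i$th relation in~\eqref{e.structure}, with $a_{i,d}\in K$.

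We obtain a $K$-algebra homomorphism $A_K(a)\to L$. It takes a basis to a
basis, so it is an isomorphism. Finally, let $K_0\subset K$ be generated
over $k$ by the $N$ elements $a_{i,d}$. Then
$L\simeq A_{K_0}(a)\otimes_{K_0}K$ and $\trdeg(K_0/k)\leqslant N$.
\end{proof}

\section{The generic extension}
\label{sect.generic}

For the rest of the paper $a=(a_{i,d})$ is a family of $N$ independent
variables over $k$, and
\[ K=k(a),\qquad L=A_K(a). \]

\begin{lemma}\label{lem.generic}
$L$ is a field, and the extension $L/K$ is of type $(n,\e)$.
\end{lemma}

\begin{proof}
Let $R=k[a]$. The $i$th relation in~\eqref{e.structure} expresses
$a_{i,0}$ as a polynomial in $x_1,\dots,x_r$ and the $a_{i,d}$ with
$d\neq0$. Eliminating $a_{1,0},\dots,a_{r,0}$, we see that $A_R(a)$ is a
polynomial ring over $k$. It contains $R$ by~\eqref{e.basis}, and $L$ is
its localization at $R\setminus\{0\}$. So $L$ is a domain of finite
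dimension over $K$, and therefore a field.

Put $z=x_1^{q_1}$ and $S=K(z)$. The first relation says that $z$ is a root
of a monic polynomial $g(T)$ of degree $n$ whose other coefficients are
the $-a_{1,d}$. By~\eqref{e.basis} the powers $1,z,\dots,z^{n-1}$ are
linearly independent, so $g$ is the minimal polynomial of $z$. The
coefficient of $T$ in $g$ is non-zero, so $g'\neq0$. Thus $S/K$ is
separable of degree $n$.

Let $L_0=S$ and $L_i=K(x_1,\dots,x_i)$ for $i\geqslant1$.
By~\eqref{e.structure} and~\eqref{e.basis} we have
$[L_i:K]=m_1\cdots m_i$ for $i\geqslant 1$, and hence
$[L_i:L_{i-1}]=q_i$.

To prove that $L^{q_i}\subset L_{i-1}$, we fix $i$ and show by induction
on $j$ that $x_j^{q_i}\in L_{i-1}$. This is clear if $j<i$ or $j=i=1$. In
the remaining cases $j\geqslant i$ and $j\geqslant2$, and the $j$th
relation gives $x_j^{q_j}\in K[x_1^{q_j},\dots,x_{j-1}^{q_j}]$. Raising to
the power $q_i/q_j$ and using the induction hypothesis, we get
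\[ x_j^{q_i}\in K[x_1^{q_i},\dots,x_{j-1}^{q_i}]\subset L_{i-1}. \]
So~\eqref{e.type} holds. In particular $L^{q_1}\subset S$, which shows
that $S$ is the separable closure of $K$ in $L$.
\end{proof}

\section{The lower bound and the proof of Theorem~\ref{thm.main}}
\label{sect.lower}

\begin{proposition}\label{prop.lower}
Let $L/K$ be the generic extension of Section~\ref{sect.generic} and
$K'/K$ be a finite separable field extension. If the $K'$-algebra
$L\otimes_KK'$ descends to $K_0$, then $K'$ is separable algebraic over
$K_0$. In particular, $\trdeg(K_0/k)=N$.
\end{proposition}

\begin{proof}
The field $K'$ is finitely generated over $k$, and hence over $K_0$. By
(F2), it suffices to show that every derivation $D\colon K'\to K'$
vanishing on $K_0$ is zero.

Identify $A=L\otimes_KK'=A_{K'}(a)$ with $A_0\otimes_{K_0}K'$ for some
$K_0$-algebra $A_0$. Since $D$ is $K_0$-linear, $\id\otimes D$ is a
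well-defined derivation of the ring $A$, and it extends $D$. Apply it to
the relations~\eqref{e.structure}. The elements $x_i^{m_i}$ and $x^d$,
$d\in B_i$, are $p$th powers in $A$, so any derivation kills them. What
remains is
\[ 0=\sum_{d\in B_i}D(a_{i,d})\,x^d\qquad(i=1,\dots,r). \]
By~\eqref{e.basis}, $D(a_{i,d})=0$ for all $i$ and $d$. As $D$ also
vanishes on $k$, it vanishes on $K=k(a)$. Since $K'/K$ is finite and
separable, (F2) gives $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.generic}, the generic extension $L/K$ is of type
$(n,\e)$. A finite extension $K'/K$ of degree prime to $p$ is separable,
so $\ed_p(L/K)=N$ by Proposition~\ref{prop.lower}. Together with
Proposition~\ref{prop.upper}, this gives
\[ N=\ed_p(L/K)\leqslant\tau_p(n,\e)\leqslant\tau(n,\e)\leqslant N, \]
and $N=n\sum_{i=1}^r p^{s_i-ie_i}$ by~\eqref{e.count}.
\end{proof}

\end{document}
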